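\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}[lemma]{Result}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}

\begin{document}
\title{Schwartz functions on open subsets\\ of Nash manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aizenbud and Gourevitch that
identifies Schwartz sections over an open subset of a Nash manifold with
global Schwartz sections that are flat on the complement. It covers all Nash
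manifolds and all Nash bundles, and gives continuity in both directions. The
ingredients are a mean value inequality and an explicit partition of unity
made of Gaussians.
\end{abstract}

\tableofcontents

\section{Introduction}

The whole argument can be seen on the projective line
$M=\R\cup\{\infty\}$, with its two coordinates $x$ and $1/x$. Let $\phi$ be a
smooth function on $M$ that vanishes outside $U=(0,\infty)$. Write
$\phi=\alpha_1\phi+\alpha_2\phi$, where
$$\alpha_1=\frac{e^{-x^2}}{e^{-x^2}+e^{-1/x^2}},\qquad
  \alpha_2=\frac{e^{-1/x^2}}{e^{-x^2}+e^{-1/x^2}}.$$
Then $\alpha_1\phi$ is a classical Schwartz function of $x$ that vanishes for
$x\le0$. By repeated use of the mean value theorem, each of its derivatives
is $O(x^N)$ near $0$ for every $N$. The same holds for $\alpha_2\phi$ in the
coordinate $1/x$. So all derivatives of $\phi$ decay rapidly at both ends of
$U$, which is to say that $\phi$ is a Schwartz function on $U$.

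Our aim is to show that both steps can be carried out directly on any Nash
(smooth semi-algebraic) manifold.

\subsection{Main result}

A smooth section of a vector bundle is \textbf{flat} on a set if its Taylor
series is zero at each point of that set. The spaces $\Sc(M,E)$ of Schwartz
sections are those of \cite{AG}; we recall them in definitions \ref{DefAff}
and \ref{DefGlob}. We reprove the main theorem of that paper
(\cite[result 1.1.2, theorems 5.4.1 and 5.4.3]{AG}).

\begin{result}\label{Main}
Let $E$ be a Nash bundle over a Nash manifold $M$, and let $U\subset M$ be
open and semi-algebraic. Extension by zero is an isomorphism of topological
vector spaces from $\Sc(U,E)$ onto the closed subspace of $\Sc(M,E)$ formed by
the sections that are flat on $M\setminus U$ (see theorem \ref{Open}).
\end{result}

The other principal result of \cite{AG} is that Schwartz and tempered
sections extend from closed Nash submanifolds. We do not need it, but it
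follows quickly from the same partition of unity, and we derive it in the
appendix.

\subsection{Outline of the proof}

For $M=\R^n$ the theorem follows from Taylor's formula and a \L ojasiewicz
inequality. Most of the work in \cite{AG} lies in two reductions to this
case. We replace both.

The first reduction extends Schwartz functions from an affine manifold
$M\subset\R^n$ to $\R^n$, by means of a Nash tubular neighborhood and a
partition of unity (\cite[subsections 3.6, 4.4 and 4.6]{AG}). We stay on $M$.
A mean value inequality holds in every ball on which the distance from the
center has slope at least $1/2$ along $M$. Small balls about any given point
have this property. Since the property is semi-algebraic, no uniform estimate
of their size has to be proved (subsections \ref{SecMean} and \ref{SecAff}).

The second reduction passes from abstract manifolds to affine ones by another
partition of unity. Its construction uses the finiteness theorem for open
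semi-algebraic sets, a continuous semi-algebraic metric on $M$, and successive
refinements of covers (\cite[subsections 5.2, A.2 and A.3]{AG}). These serve
to put the support of the $i$-th function inside the $i$-th open set $U_i$.
We drop that requirement. We take the Gaussian $e^{-1-|x|^2}$ on each affine
piece $U_i$ and divide by the sum of these Gaussians. The resulting function
is positive on all of $U_i$, yet multiplication by it maps $\Sc(M)$ to
$\Sc(U_i)$ (subsection \ref{SecPart}).

From semi-algebraic geometry we use only the Tarski--Seidenberg principle and
the polynomial growth of semi-algebraic functions of one variable. As in
\cite{AG}, the set-up also includes the fact that open subsets of affine Nash
manifolds are affine; this is what makes $U$ a Nash manifold. No result of
\cite{AG} is used.

\subsection{Remarks}

\begin{remark}
The theory for affine Nash manifolds goes back to du Cloux \cite{dCl}. From
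\cite{AG} we keep three ideas: projecting the coordinate vector fields to the
manifold, dividing by $|x-z|^2$ in order to extend by zero, and playing the
decay of flat functions against the growth of Nash functions. Aizenbud and
Gourevitch credit some ideas of their proof to unpublished work of Casselman.
\end{remark}

\begin{remark}
The versions for singular varieties in \cite{ES} and \cite{Ela} take the
theorem of \cite{AG} as an input. Shaviv \cite{Sha} develops a different
approach, valid in all polynomially bounded o-minimal structures. There
flatness on the complement is the definition of a Schwartz function on an open
subset of $\R^n$, and the work moves to changes of coordinates and to
tempered partitions of unity with supports inside the sets of the cover. The
tools include compactification, regular situation of definable sets and
H\"ormander's cut-off functions. None of these is needed here.
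\end{remark}

\begin{remark}
Our elementary devices are familiar from other contexts. Lemma \ref{Growth}
is a standard form of the H\"ormander--\L ojasiewicz inequality (cf.
\cite{Hor} and \cite[section 2.6]{BCR}). Transversality to small spheres is a
basic tool of singularity theory (cf. \cite{Mil}), and the maximum argument in
lemma \ref{Mean} is the usual comparison with cones. Normalized exponentials
are known as Gibbs weights, or as the softmax function.
\end{remark}

\begin{remark}
Manifolds are Hausdorff, functions are real valued, covers are finite, and
``open subset'' means open semi-algebraic subset. Limits, closures and
compactness refer to the classical topology. The letters $C$ and $N$ denote
a positive constant and a positive integer. They may change from line to
line, but never depend on the point.
\end{remark}

\section{Semi-algebraic geometry and Nash manifolds}

\subsection{Growth of semi-algebraic functions}

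We use the following two facts.
\begin{itemize}
\item (Tarski--Seidenberg.) A set defined by a first-order formula in terms
of semi-algebraic sets and functions is semi-algebraic
(\cite[proposition 2.2.4]{BCR}).
\item If $h:[1,\infty)\to\R$ is semi-algebraic, then there is $N$ such that
$|h(t)|\le t^N$ for all large $t$ (\cite[proposition 2.6.1]{BCR}).
\end{itemize}

\begin{lemma}\label{Growth}
Let $f$ and $g\ge1$ be semi-algebraic functions, not necessarily continuous,
on a semi-algebraic set. If $f$ is bounded on each set $\{g\le t\}$, then
$|f|\le Cg^N$ for some $C$ and $N$.
\end{lemma}

\begin{proof}
The function $h(t):=\sup\big(\{0\}\cup\{|f(x)|: g(x)\le t\}\big)$ is finite,
non-decreasing and semi-algebraic. Hence $h(t)\le Ct^N$ for all $t\ge1$. Take
$t=g(x)$.
\end{proof}

\subsection{Nash manifolds}

A \textbf{Nash} map is a smooth semi-algebraic map. A \textbf{Nash manifold}
is \textbf{affine} if it is Nash diffeomorphic to a closed smooth
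semi-algebraic submanifold of some $\R^n$; a general one is glued from
finitely many affine ones by Nash diffeomorphisms of open subsets. An open
subset of an affine Nash manifold is affine (\cite[corollary I.4.3]{Shi}). A
\textbf{Nash bundle} is a vector bundle given by finitely many trivializations
over open subsets, with Nash transition matrices.

\begin{notation}
For each affine Nash manifold $A$ we fix a closed Nash embedding
$A\subset\R^n$, $n\ge1$, and put $\rho_A(x):=1+|x|^2$. The sets
$\{\rho_A\le t\}$ are compact.
\end{notation}

\begin{corollary}\label{Poly}
Let $A_1,\dots,A_m$ be affine open subsets of a Nash manifold, and let $f$ be
a locally bounded semi-algebraic function on $\bigcap A_j$. Then
$|f|\le C(\rho_{A_1}\cdots\rho_{A_m})^N$.
\end{corollary}

\begin{proof}
The set $\{\rho_{A_1}\cdots\rho_{A_m}\le t\}$ lies in
$\bigcap\{\rho_{A_j}\le t\}$. This is a compact subset of $\bigcap A_j$,
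because the manifold is Hausdorff. So lemma \ref{Growth} applies.
\end{proof}

\subsection{Nash differential operators}

The \textbf{Nash differential operators} on an affine Nash manifold are the
elements of the algebra generated by Nash functions and Nash vector fields.

\begin{notation}
Let $A\subset\R^n$ be affine. Denote by $P_x$ the orthogonal projection of
$\R^n$ onto $T_xA$, and by $\partial_k$ the Nash vector field
$x\mapsto P_xe_k$, where $e_1,\dots,e_n$ is the standard basis. For a word
$I=(k_1,\dots,k_m)$ of length $|I|=m\ge0$ put
$\partial_I:=\partial_{k_1}\cdots\partial_{k_m}$. We write $\partial^A_I$ when
$A$ has to be specified.
\end{notation}

A vector $v\in T_xA$ satisfies $v=P_xv=\sum v_kP_xe_k$. Therefore
\begin{equation}\label{Diff}
d\psi(v)=\sum_k v_k\,\partial_k\psi(x)
\end{equation}
for every function $\psi$ differentiable at $x$. In particular, a Nash vector
field on an open subset $V\subset A$ is a combination of the $\partial_k$ with
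Nash coefficients. By the Leibniz rule, each Nash differential operator on $V$
is a finite sum
\begin{equation}\label{Form}
D=\sum_I f_I\,\partial^A_I,\qquad f_I\text{ Nash on }V.
\end{equation}

\section{Schwartz functions on affine Nash manifolds}

\subsection{Schwartz functions and extension by zero}

\begin{definition}\label{DefAff}
A smooth function $\phi$ on an affine Nash manifold $A$ is a \textbf{Schwartz
function} if $\sup_A|D\phi|<\infty$ for each Nash differential operator $D$ on
$A$. These suprema are the semi-norms that define the topology of the space
$\Sc(A)$ of such functions.
\end{definition}

By (\ref{Form}) and corollary \ref{Poly}, the same space and the same topology
are given by the norms
$$\|\phi\|_N:=\max_{|I|\le N}\ \sup_A\ \rho_A^N\,|\partial_I\phi|.$$
For example, $e^{-\rho_A}\in\Sc(A)$, since each of its derivatives is
$e^{-\rho_A}$ times a Nash function.

\begin{proposition}[Extension by zero]\label{Zero}
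Let $A$ and $V$ be affine open subsets of a Nash manifold.
\begin{enumerate}
\item[(i)] Let $\phi\in\Sc(V)$ and let $D$ be a Nash differential operator on
$A\cap V$. The extension $\psi_D$ of $D\phi$ by zero to $A$ is smooth, and is
flat on $A\setminus V$.
\item[(ii)] If $V\subset A$, extension by zero is a continuous map
$\Sc(V)\to\Sc(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $D=\sum f_I\partial_I^V$. By corollary \ref{Poly},
$|f_I|\le C(\rho_A\rho_V)^N$. As $\phi\in\Sc(V)$, we get
$|\psi_D|\le C\rho_A^N$.

Let $z\in A\setminus V$, and measure distances in the embedding of $A$. The
last estimate also applies to the operator $|x-z|^{-2}D$, and shows that
$\psi_D(x)=O(|x-z|^2)$ as $x\to z$. So $\psi_D$ is differentiable at $z$, with
zero differential. Thus every $\psi_D$ is differentiable on all of $A$, and
$\partial^A_k\psi_D=\psi_{\partial^A_kD}$. By (\ref{Diff}) and induction, all
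the $\psi_D$ are smooth, and flat on $A\setminus V$.

(ii) This follows from (i), because $\rho_A^N\partial_I^A$ is a Nash
differential operator on $V$.
\end{proof}

\subsection{A mean value inequality}\label{SecMean}

Let $A\subset\R^n$ be affine.

\begin{definition}
For $z\in A$ and $r>0$ put $B(z,r):=\{y\in A:|y-z|\le r\}$. We call this
compact ball \textbf{good} if $|P_y(y-z)|\ge\frac12|y-z|$ for all
$y\in B(z,r)$.
\end{definition}

\begin{lemma}\label{Mean}
\leavevmode
\begin{enumerate}
\item[(i)] For each $z\in A$, the ball $B(z,r)$ is good if $r$ is small enough.
\item[(ii)] If $B=B(z,r)$ is good, $\psi\in C^\infty(A)$ and $\psi(z)=0$, then
$$\max_B|\psi|\le 2nr\,\max_k\,\max_B|\partial_k\psi|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y=\gamma(u)$ be a smooth parametrization of $A$ near $z=\gamma(0)$.
Then $y-z=d\gamma_u(u)+O(|u|^2)$, where $d\gamma_u(u)\in T_yA$ and
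$|u|=O(|y-z|)$. So the component of $y-z$ normal to $T_yA$ is $O(|y-z|^2)$.

(ii) Put $m:=\max_k\max_B|\partial_k\psi|$ and take $L>2nm$. Let $y$ be a
point where $F(x):=\psi(x)-L|x-z|$ attains its maximum on $B$. Suppose that
$y\ne z$, and leave $y$ along a curve in $A$ with unit speed, in the direction
$-P_y(y-z)$. The derivative of $|x-z|$ at the starting point is
$-|P_y(y-z)|/|y-z|\le-\frac12$, so the curve stays in $B$ for a short time. By
(\ref{Diff}), the derivative of $F$ there is at least $-nm+L/2>0$. This
contradicts the choice of $y$.

Hence $F\le F(z)=0$, and so $\psi\le Lr$ on $B$. Apply this also to $-\psi$,
and let $L$ tend to $2nm$.
\end{proof}

\subsection{Restriction of flat functions}\label{SecAff}

\begin{theorem}\label{Aff}
Let $A$ be an affine Nash manifold, let $U\subset A$ be open, and put
$Z:=A\setminus U$. If $\phi\in\Sc(A)$ is flat on $Z$, then $\phi|_U$ belongs
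to $\Sc(U)$ and depends continuously on $\phi$.
\end{theorem}

\begin{proof}
For $x\in U$ define
$$\delta(x):=\inf\big(\{1\}\cup\{r>0:\ x\text{ lies in a good ball }B(z,r)
\text{ with }z\in Z\}\big).$$
This function is semi-algebraic by the Tarski--Seidenberg principle, and
positive because $Z$ is closed. By lemma \ref{Mean}(i), $\delta(x)\to0$
whenever $x$ tends to a point of $Z$.

Let $\psi\in\Sc(A)$ be flat on $Z$. Then for every $N$,
\begin{equation}\label{Decay}
|\psi(x)|\le\big(2n\,\delta(x)\big)^N\,\|\psi\|_N\qquad(x\in U).
\end{equation}
This is trivial if $\delta(x)=1$. Otherwise apply lemma \ref{Mean}(ii) $N$
times on a good ball $B(z,r)\ni x$ with $z\in Z$, and take the infimum over
$r$.

Now let $f$ be a Nash function on $U$. On the set $\{\rho_A/\delta\le t\}$ we
have $\rho_A\le t$ and $\delta\ge1/t$. Hence the closure of this set in $A$ is
compact and does not meet $Z$, and $f$ is bounded on it. Lemma \ref{Growth}
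gives $|f|\le C(\rho_A/\delta)^N$. Taking $\psi=\rho_A^N\partial_I\phi$ in
(\ref{Decay}), we obtain
$$\sup_U|f\,\partial_I\phi|\le C\,(2n)^N\,\|\rho_A^N\partial_I\phi\|_N,$$
where $C$ and $N$ do not depend on $\phi$. The right-hand side is a continuous
semi-norm on $\Sc(A)$. In view of (\ref{Form}), this proves the theorem.
\end{proof}

\section{Schwartz sections over arbitrary Nash manifolds}

\subsection{Definitions}

Let $E$ be a Nash bundle over a Nash manifold $M$. By a \textbf{chart} we mean
an affine open subset of $M$ over which $E$ has a Nash trivialization. An open
subset of a chart is a chart.

For a chart $V$, let $\Sc(V,E)\cong\Sc(V)^{\operatorname{rk}E}$ be the space
of sections over $V$ with Schwartz coordinates. The space and its topology do
not depend on the trivialization, since Nash functions act continuously on
$\Sc(V)$. We extend such sections by zero to $M$. The extensions are smooth,
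and flat outside $V$: apply proposition \ref{Zero}(i) to any chart $A$, taking
for $D$ the entries of the transition matrix.

\begin{definition}\label{DefGlob}
Fix a cover $M=\bigcup U_i$ by charts. The space $\Sc(M,E)$ of
\textbf{Schwartz sections} is the image of the summation map
$\bigoplus_i\Sc(U_i,E)\to C^\infty(M,E)$, with the quotient topology. For an
open subset $U\subset M$ we write $\Sc(U,E):=\Sc(U,E|_U)$.
\end{definition}

Independence of the cover is part of theorem \ref{Part} below.

\subsection{The Gaussian partition of unity}\label{SecPart}

\begin{notation}
Put $\rho_i:=\rho_{U_i}$, let $g_i$ be the extension of $e^{-\rho_i}$ by zero
to $M$, and define
$$\alpha_i:=\frac{g_i}{\sum_jg_j}.$$
\end{notation}

The denominator is positive and $\sum\alpha_i=1$. By proposition
\ref{Zero}(i), $g_i$ and $\alpha_i$ are smooth on $M$ and flat outside $U_i$.

\begin{lemma}\label{Gauss}
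Let $A\subset M$ be an affine open subset, and let $D$ be a Nash differential
operator on $A\cap U_i$. Then $|D\alpha_i|\le C\rho_A^N$ on $A\cap U_i$.
\end{lemma}

\begin{proof}
\emph{Step 1. For all $j$ and $N$, the function $\alpha_j\rho_j^N$ on
$A\cap U_j$ is bounded by a polynomial in $\rho_A$.}

Put $\mu(x):=\min\{\rho_l(x):U_l\ni x\}\ge1$, and $s:=\rho_j-\mu\ge0$ on
$U_j$. Then $\alpha_j\le e^{-s}$ and $\rho_j\le(1+s)\mu$, so
$$\alpha_j\rho_j^N\le e^{-s}(1+s)^N\mu^N\le C\mu^N.$$
The function $\mu$ is semi-algebraic and locally bounded on all of $A$. By
corollary \ref{Poly}, it is bounded there by a polynomial in $\rho_A$.

\emph{Step 2. Derivatives.}

Fix a set of indices $J\ni i$. There are finitely many such sets, so it is
enough to prove the estimate on the set $X$ of those points of $A$ that lie in
$U_j$ exactly for $j\in J$. On the open set
$A\cap\bigcap_{j\in J}U_j\supset X$ put $a_j:=g_j/\sum_{l\in J}g_l$ for
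$j\in J$. The omitted $g_l$ are flat on $X$, so $a_j$ and $\alpha_j$ have the
same Taylor series at each point of $X$. With $\partial_k=\partial_k^A$ we have
$$\partial_ka_j=-(\partial_k\rho_j)\,a_j+\sum_{l\in J}(\partial_k\rho_l)\,a_l\,a_j.$$
Here $\partial_k\rho_l$ is Nash on $A\cap U_l$, and it always comes with the
factor $a_l$. By (\ref{Form}) and induction, $Da_i$ is therefore a finite sum
of terms
$$f\,a_{j_1}\cdots a_{j_m},\qquad j_1=i,\quad
f\text{ Nash on all of }A\cap U_{j_1}\cap\dots\cap U_{j_m}.$$
By corollary \ref{Poly}, the absolute value of such a term on $X$ is at most
$$C\rho_A^N\,(\alpha_{j_1}\rho_{j_1}^N)\cdots(\alpha_{j_m}\rho_{j_m}^N).$$
Step 1 finishes the proof.
\end{proof}

\begin{theorem}[Partition of unity]\label{Part}
\leavevmode
\begin{enumerate}
\item[(i)] Multiplication by $\alpha_i$ is a continuous map
$\Sc(M,E)\to\Sc(U_i,E)$.
\item[(ii)] For every chart $A$, extension by zero is a continuous map
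$\Sc(A,E)\to\Sc(M,E)$. Hence $\Sc(M,E)$ and its topology do not depend on the
cover.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be a chart, $\phi\in\Sc(A)$, and $D$ a Nash differential operator on
$A\cap U_i$. By (\ref{Form}) and the Leibniz rule,
$D(\alpha_i\phi)=\sum_I(D_I\alpha_i)\,\partial_I^A\phi$, with finitely many
Nash differential operators $D_I$ on $A\cap U_i$ that do not depend on $\phi$.
Lemma \ref{Gauss} gives $|D(\alpha_i\phi)|\le C\|\phi\|_N$. Together with
proposition \ref{Zero}(ii), this shows that multiplication by $\alpha_i$ is a
continuous map
$$\Sc(A,E)\longrightarrow\Sc(A\cap U_i,E)\longrightarrow\Sc(U_i,E).$$
Letting $A$ run over the $U_j$ gives (i), by the definition of the quotient
topology. Summing over $i$ gives (ii).
\end{proof}

\subsection{Characterization of Schwartz sections on an open subset}

\begin{theorem}\label{Open}
Let $E$ be a Nash bundle over a Nash manifold $M$, let $U\subset M$ be open,
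and put $Z:=M\setminus U$. The subspace $W_Z\subset\Sc(M,E)$ of sections flat
on $Z$ is closed. Extension by zero and restriction are mutually inverse
continuous maps between $\Sc(U,E)$ and $W_Z$.
\end{theorem}

\begin{proof}
A Taylor coefficient at a point $z\in M$ is a continuous functional on each
$\Sc(U_i,E)$; it is zero if $z\notin U_i$. So it is continuous on $\Sc(M,E)$,
and $W_Z$ is closed.

The charts $U\cap U_i$ cover $U$. By theorem \ref{Part}(ii), extension by zero
maps each $\Sc(U\cap U_i,E)$, and hence $\Sc(U,E)$, continuously to
$\Sc(M,E)$. The extensions are flat on $Z$.

Conversely, let $\phi\in W_Z$. By theorem \ref{Part}(i), $\alpha_i\phi$ lies
in $\Sc(U_i,E)$. It is flat on $Z\cap U_i$, so by theorem \ref{Aff} its
restriction to $U\cap U_i$ lies in $\Sc(U\cap U_i,E)$. Therefore
$\phi|_U=\sum_i(\alpha_i\phi)|_U$ lies in $\Sc(U,E)$. Each of these steps is
continuous in $\phi$. The two maps are inverse to each other because the
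elements of $W_Z$ vanish on $Z$.
\end{proof}

\begin{corollary}
The restriction map $\Sc(M,E)^*\to\Sc(U,E)^*$ of continuous duals is onto.
That is, generalized Schwartz sections extend from $U$ to $M$.
\end{corollary}

\begin{proof}
Apply the Hahn--Banach theorem to the subspace $W_Z$.
\end{proof}

\appendix
\section{Appendix}

Nothing in this appendix is used above. We keep the notation of subsection
\ref{SecPart} and deduce \cite[result 1.1.1]{AG} from lemma \ref{Gauss}.

\subsection{Tempered sections}

A smooth function $t$ on an affine Nash manifold $A$ is \textbf{tempered} if,
for each Nash differential operator $D$, some Nash function bounds $|Dt|$.
Equivalently, each $|\partial_It|$ is bounded by a polynomial in $\rho_A$. The
space $\T(M,E)$ consists of the sections that have tempered coordinates on
each $U_i$. The next lemma shows, in particular, that it does not depend on
the cover.

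\begin{lemma}\label{Temp}
Let $t$ be a tempered section over $U_i$. Then $\alpha_it$, extended by zero,
is tempered on every chart $A$.
\end{lemma}

\begin{proof}
We have $g_it\in\Sc(U_i,E)$, so $\alpha_it$ is smooth on $M$ and flat outside
$U_i$. Take a coordinate of $\alpha_it$ in the trivialization over $A$. On
$A\cap U_i$, each of its derivatives is a finite sum of terms
$(D\alpha_i)\,\partial_I^{U_i}t_b$, where $t_b$ is a coordinate of $t$ over
$U_i$ and $D$ is a Nash differential operator on $A\cap U_i$. Such a term is
bounded by $C|\rho_i^ND\alpha_i|$. Apply lemma \ref{Gauss} to the operator
$\rho_i^ND$.
\end{proof}

\subsection{Extension from closed submanifolds}

Here we need one more classical fact: a Nash submanifold $Y$ of $\R^n$ has an
open semi-algebraic neighborhood $\Omega$ with a Nash retraction
$\pi:\Omega\to Y$ (\cite[corollary 8.9.5]{BCR}).

\begin{theorem}
Let $Y\subset M$ be a closed Nash submanifold. Restriction maps $\Sc(M,E)$
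onto $\Sc(Y,E|_Y)$, and $\T(M,E)$ onto $\T(Y,E|_Y)$.
\end{theorem}

\begin{proof}
\emph{Case 1. $M\subset\R^n$ is affine and $E$ is trivial.}

By (\ref{Diff}), each $\partial_I^Y(\psi|_Y)$ is a combination of the functions
$(\partial^M_{I'}\psi)|_Y$ with coefficients that are Nash on $Y$. Hence
restriction preserves both classes of functions. This applies to
$M\subset\R^n$ as well, so it suffices to extend functions from $Y$ to $\R^n$.

Shrink $\Omega$ so that $|x-\pi(x)|<1$ on it. Form the Gaussian partition of
unity for the cover $\R^n=\Omega\cup(\R^n\setminus Y)$, and let $\alpha$ be
the function attached to $\Omega$. Then $\alpha=1$ on $Y$. If $\phi$ is
tempered on $Y$, then $\phi\circ\pi$ is tempered on $\Omega$ by the chain rule.
By lemma \ref{Temp}, $\alpha\cdot(\phi\circ\pi)$ is a tempered extension of
$\phi$ to $\R^n$.

The derivatives of this extension vanish outside $\Omega$. On $\Omega$ they
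are finite sums of terms $(D\alpha)\cdot\big((\partial_I^Y\phi)\circ\pi\big)$.
Lemma \ref{Gauss} and the inequality $|x|<|\pi(x)|+1$ give
$|D\alpha(x)|\le C(1+|\pi(x)|^2)^N$. So the extension is Schwartz if $\phi$ is.

\emph{Case 2. General.}

The sets $Y\cap U_i$ form a cover of $Y$ by charts. For Schwartz sections,
apply case 1 to each summand in definition \ref{DefGlob}. Tempered sections
restrict to tempered sections by case 1. Given $\phi\in\T(Y,E|_Y)$, extend
$\phi|_{Y\cap U_i}$ to a tempered section $t_i$ over $U_i$. By lemma
\ref{Temp}, $\sum\alpha_it_i$ is a tempered extension of $\phi$.
\end{proof}

\end{document}
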